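\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Frobenius reciprocity for nilpotent Lie groups]{Frobenius reciprocity for nilpotent Lie groups\\ holds outside a set of resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected nilpotent Lie group and let $H$ be a connected subgroup. The orbit method predicts that the number of independent $H$-invariant distribution vectors in the representation attached to a coadjoint orbit $\cO$ is the number of $H$-orbits in $\cO\cap\h^{\perp}$. This is known for almost every representation in the spectrum of $L^2(G/H)$.

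We treat every representation. We show that when the number of $H$-orbits is finite, the prediction holds for all dilates $\lambda\cO$ with $\lambda$ outside a countable set of resonances. This set is finite if the same finiteness holds over $\C$. Every finite symmetric subset of $\R^\times$ occurs as a set of resonances, even when the intersection is a single Lagrangian orbit.

We also show that the orbit criterion for Gelfand pairs, which is valid for compact groups of automorphisms of nilpotent groups, is neither necessary nor sufficient for the pairs $(G,H)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected and simply connected real nilpotent Lie group, and let $H$ be a connected closed subgroup. Fix $f\in\h^*$ with $f([\h,\h])=0$ and a coadjoint orbit $\cO\subset\g^*$ of dimension $2n$. Put
$$Z=\{\ell\in\cO:\ \ell|_\h=f\}.$$
Define $Z_\C$ in the same way, using the complex orbit that contains $\cO$.

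For $\lambda\in\R^\times$, let $\pi_\lambda$ be the irreducible unitary representation attached to $\lambda\cO$, and let $\chi_\lambda(\exp Y)=e^{i\lambda f(Y)}$ for $Y\in\h$. Denote by $m(\lambda)$ the dimension of the space of distribution vectors of $\pi_\lambda$ on which $H$ acts by $\chi_\lambda$. The problem of Frobenius reciprocity is to decide when $m(\lambda)$ equals the number of $H$-orbits in $Z$. Note that this number does not change when $\cO$ and $f$ are multiplied by $\lambda$.

\begin{theorem*}[A]
\leavevmode
\begin{enumerate}
\item If $Z$ is empty then $m(\lambda)=0$. If $\dim Z>n$ then $m(\lambda)=\infty$. In the remaining case $m(\lambda)$ is at least the number of connected components of $Z$. If $\dim Z_\C\le n$ then $m$ is a bounded function.
\item Suppose that $Z$ consists of $c<\infty$ orbits of $H$. Then the set
$$R=\{\lambda\in\R^\times:\ m(\lambda)\neq c\}$$
is countable and satisfies $R=-R$. It is finite if $\dim Z_\C\le n$. If $\g$, $\h$, $f$ and some point of $\cO$ are defined over a field $k\subset\R$, then every element of $R$ is algebraic over $k$.
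\end{enumerate}
\end{theorem*}

We call the elements of $R$ \emph{resonances}. For rational data, $\lambda=2\pi$ is never a resonance, since $\pi$ is transcendental. Theorem \textbf{A} comes from a formula for $m(\lambda)$ that holds for all $\cO$ and $\lambda$ (Theorem \ref{formula}).

One might expect that $R$ is always empty. In fact nothing more can be said about it in the finite case.

\begin{theorem*}[B]
Let $R\subset\R^\times$ be a non-empty finite set with $R=-R$. There exist $G$, $H$ and $\cO$ such that, for $f=0$, the set $Z$ is a single $H$-orbit, $Z_\C$ is a single $H_\C$-orbit, and
$$m(\lambda)=2\ \text{ for }\lambda\in R,\qquad m(\lambda)=1\ \text{ for }\lambda\notin R.$$
\end{theorem*}

We say that $(G,H)$ is a \emph{Gelfand pair} if, in every irreducible unitary representation of $G$, the $H$-invariant distribution vectors form a space of dimension at most one. These are the generalized Gelfand pairs of \cite{vD}. We say that $(G,H)$ satisfies the \emph{orbit condition} if every coadjoint orbit meets $\h^\perp$ in at most one $H$-orbit.

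\begin{theorem*}[C]
The orbit condition is neither sufficient nor necessary for $(G,H)$ to be a Gelfand pair. More precisely:
\begin{enumerate}
\item There is a four-dimensional unipotent group $K$ of automorphisms of the five-dimensional Heisenberg group $N$, defined over $\Q$, such that $(K\ltimes N,K)$ satisfies the orbit condition over $\R$ and over $\C$. The real points form a Gelfand pair. The complex points, regarded as real Lie groups, do not.
\item There is a real Gelfand pair with $\dim G=10$ and $\dim H=5$ that does not satisfy the orbit condition.
\end{enumerate}
\end{theorem*}

\begin{remark}
The multiplicities in the representation of $G$ unitarily induced from $\chi_1$ are given by the number of $H$-orbits in $Z$, see \cite{CGG} and \cite{Lip}. Frobenius reciprocity for almost every representation in its spectrum is due to Fujiwara and his collaborators, see \cite{Fuj} and \cite{FL}. Nilpotent symmetric spaces are treated in \cite{Ben}, and the relation of the problem to singularities goes back to \cite{How}. The failures at degenerate intersections are easy to see: the equation $x^2T=0$ on $\R$ has two independent solutions. In Theorem \textbf{B} the intersection is not degenerate.
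\end{remark}

\begin{remark}
Let $K$ be a compact connected group of automorphisms of a nilpotent group $N$. Then $(K\ltimes N,K)$ is a Gelfand pair if and only if it satisfies the orbit condition. This was proven for Heisenberg groups in \cite{BJLR}; for the general case see \cite{BJR} and \cite{Nis}. For unipotent $K$, families of Gelfand pairs have been constructed in \cite{GS}, \cite{CGS} and \cite{KM}. Theorem \textbf{C} shows that the criterion does not extend to this setting. We do not know of a place where this extension, or the emptiness of $R$, was formally conjectured. We also do not know whether $R$ can be infinite when $\dim Z_\C>n$.
\end{remark}

\section{From representation theory to invariant distributions}

We use the following standard facts on algebraic actions of unipotent groups on affine varieties (see \cite{CG}, Chapters 1 and 3). Stabilizers are connected and orbits are Zariski closed. If $Y_1,\dots,Y_p$ is a weak Malcev basis of $\h$ modulo the stabilizer of $x$, then
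$$t\mapsto \exp(t_1Y_1)\cdots\exp(t_pY_p)\,x$$
is an isomorphism of an affine space onto the orbit of $x$. In particular, if $x$ is real then the real points of $H_\C x$ form the orbit $Hx$.

\subsection{Models}\label{models}

Choose $\ell\in\cO$ and a polarization $\p$ at $\ell$, and let $P=\exp\p$. Identify $X=G/P$ with $\R^n$ by Malcev coordinates, and let $\sigma:X\to G$ be the corresponding polynomial section. By Kirillov's theory (see \cite{CG}, Chapters 2 and 4), $\pi_\lambda$ acts on $L^2(X)$ by
$$(\pi_\lambda(g)\varphi)(x)=e^{i\lambda\gamma(g,x)}\varphi(g^{-1}x),$$
where $\gamma$ is a real polynomial. Its distribution vectors are the tempered distributions on $X$. An element $Y\in\g$ acts by $\xi_Y+i\lambda a_Y$. Here $a_Y$ is a real polynomial, and $\xi_Y(x)=\frac{d}{dt}\exp(-tY)x|_{t=0}$ is a polynomial vector field.

Send $(x,\eta)\in T^*X$ to the functional
$$Y\mapsto\langle\eta,\xi_Y(x)\rangle+a_Y(x).$$
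This maps $T_x^*X$ affinely onto $\Ad^*(\sigma(x))(\ell+\p^\perp)$. Since $P\ell=\ell+\p^\perp$ and $P$ contains the stabilizer of $\ell$, we obtain an identification $T^*X\cong\cO$ for which the projection $\cO\to X$ is $G$-equivariant. The same holds over $\C$.

We call the homomorphism $Y\mapsto\xi_Y+a_Y$ a \emph{model} of $\cO$. Conversely, let $\g$ act on $\R^n$ by real polynomial first order operators. Suppose that their vector fields come from a transitive algebraic action of $G$, and that the image of $\g$ contains the operators $1$, $x_j$, $\partial_j$. The stabilizer of $0$ is then subordinate to the functional $Y\mapsto a_Y(0)$, and the Kirillov form of this functional has rank at least $2n$. So the stabilizer is a polarization, and we have a model, up to a polynomial change of coordinates and of phase.

For $Y\in\h$ put
$$b_Y=a_Y-f(Y),\qquad D_Y=\xi_Y+i\lambda b_Y,\qquad \mu_Y(x,\eta)=\langle\eta,\xi_Y(x)\rangle+b_Y(x).$$
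By a \emph{solution} we mean a distribution $T$ on $X$ with $D_YT=0$ for all $Y\in\h$. Thus $m(\lambda)$ is the dimension of the space of tempered solutions, and $Z$ is the common zero set of the functions $\mu_Y$.

\subsection{Relevant orbits}

Call a point $x$ of $X$ or $X_\C$ \emph{relevant} if $b_Y(x)=0$ for every $Y$ in its stabilizer $\h_x$. This means that the linear system $\mu_Y(x,\eta)=0$, $Y\in\h$, has a solution $\eta$. So the relevant points of $X$ form the projection of $Z$, which is a union of $H$-orbits. For a relevant orbit $\Omega$, let $\Lambda_\Omega$ be the part of $Z$ lying over $\Omega$.

\begin{lemma}\label{geometry}
\leavevmode
\begin{enumerate}
\item The number of relevant orbits is finite if and only if $\dim Z\le n$. In this case the sets $\Lambda_\Omega$ are the connected components of $Z$. The same holds over $\C$.
\item $\Lambda_\Omega$ is a finite union of $H$-orbits if and only if it is a single $H$-orbit. This happens if and only if the differentials $d\mu_Y$, $Y\in\h$, have rank $n$ at some point of $\Lambda_\Omega$, and then they have rank $n$ at every point of it.
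\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $Z$ over $x\in\Omega$ is a translate of the conormal space to $\Omega$. Hence $\Lambda_\Omega$ is a connected, irreducible, closed subvariety of dimension $n$. A variety of dimension $n$ contains only finitely many such subvarieties, and this gives (1).

The Hamiltonian vector fields of the $\mu_Y$ generate the action of $H$ on $\cO$. So the rank of the $d\mu_Y$ at $z$ is $\dim Hz$. Since orbits are closed and $\Lambda_\Omega$ is connected, (2) follows.
\end{proof}

\section{Basic results on invariant distributions}

We need two tools. The first locates the support of a solution, and the second reduces the equations to a transversal slice. Both belong to Bruhat's theory \cite{Bru}. The vanishing argument in the first is an algebraic form of the transverse symbol method of \cite{KV}; see also \cite{JSZ}. We give proofs because we need uniformity in $\lambda$ and control of all transversal derivatives.

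\subsection{The support of a solution}

\begin{lemma}\label{support}
Let $M$ be a module over the algebra of polynomial differential operators on $X_\C$, and let $\kappa$ be an automorphism of $M$. Suppose that $u\in M$ satisfies $(\xi_Y+\kappa b_Y)u=0$ for all $Y\in\h$. Let $J\subset\C[X]$ be the annihilator of $u$. Then every irreducible component $W$ of the zero set of $J$ has a dense Zariski open subset consisting of relevant points.
\end{lemma}

\begin{proof}
For $\phi\in J$ we have $\xi_Y(\phi)u=[\xi_Y+\kappa b_Y,\phi]u=0$. So $J$ is stable under the $\xi_Y$, and $W$ is $H_\C$-stable. Let $I$ be the ideal of $W$ and let $\{Y_j\}$ be a basis of $\h$.

Suppose that the assertion is false. Then the system $\mu_{Y_j}=0$ has no solution $\eta$ over the field $\C(W)$. Hence there are polynomials $c_j$ such that
$$\xi=\sum c_j\xi_{Y_j}\ \text{ has its coefficients in } I,\qquad b=\sum c_jb_{Y_j}\notin I.$$
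We have $(\xi+\kappa b)u=0$.

Let $x$ be a smooth point of $W$. The element $Y(x)=\sum c_j(x)Y_j$ stabilizes $x$. The linear part of $\xi$ at $x$ kills $T_xW$. It differs from the linear part of $\xi_{Y(x)}$ by a map with values in $T_xW$. As the stabilizer is unipotent, the linear part of $\xi$ is nilpotent on the normal space to $W$. It follows that $\operatorname{div}\xi\in I$. It also follows that, over the smooth locus of $W$, $\xi$ acts on each $I^k/I^{k+1}$ by a nilpotent bundle endomorphism.

Choose a polynomial $g\notin I$ that is divisible by $b$ and vanishes on the singular locus of $W$ and on the other components. From now on we invert $g$. Then $u$ remains non-zero and is killed by a power of $I$. Choose $k\ge0$ with $I^ku\ne0$ and $I^{k+1}u=0$.

Write $\xi=\sum\partial_j\circ e_j-\operatorname{div}\xi$ with $e_j\in I$. This shows that $\xi$ kills every element killed by $I$. For $\phi\in I^k$ we get
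$$0=\phi(\xi+\kappa b)u=(\xi+\kappa b)\phi u-\xi(\phi)u=\kappa b\,\phi u-\xi(\phi)u.$$
Thus $(\kappa b)^N\phi u=\xi^N(\phi)u$, which is zero for large $N$. Since $\kappa b$ is invertible, $I^ku=0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{supportcor}
\leavevmode
\begin{enumerate}
\item If $\dim Z\le n$, then every tempered solution is supported on the union of the relevant orbits.
\item If $\dim Z_\C\le n$, then one fixed power of the ideal of the set of relevant points of $X_\C$ kills all tempered solutions, for all $\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply the lemma to a tempered solution $T$, with $\kappa=i\lambda$. Since $T$ has finite order, it is killed by a power of any polynomial that vanishes on its support. So the zero set of $J$ is the Zariski closure of the support. By the lemma, relevant real points are Zariski dense in this set. They lie in finitely many orbits, and these orbits are Zariski closed.

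(2) Let $M$ be a product of copies of the space of distributions, one for each pair $(\lambda,T)$ with $T$ a tempered solution for $\lambda$. Let $\kappa$ act on this copy by $i\lambda$, and let $u$ have component $T$ in it. The relevant points of $X_\C$ form a finite union of closed orbits. By the lemma this union contains the zero set of $J$, and we conclude by the Nullstellensatz.
\end{proof}

\subsection{Descent to a slice}\label{slice}

Let $\Omega=Hx_0$ be a relevant orbit and let $\s=\h_{x_0}$. Choose a weak Malcev basis $Y_1,\dots,Y_p$ of $\h$ modulo $\s$. Let $\Sigma$ be a small ball around $x_0$ in an affine subspace complementary to $T_{x_0}\Omega$. Let $y=(y_1,\dots,y_r)$ be affine coordinates on $\Sigma$ centered at $x_0$.

For $Y\in\s$ we can write, at the points of $\Sigma$,
$$\xi_Y=\sum_{j=1}^pc_j\,\xi_{Y_j}+v_Y,$$
with $v_Y$ tangent to $\Sigma$ and with coefficients $c_j$ depending on $Y$. Put
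$$\beta_Y=b_Y-\sum_{j=1}^p c_jb_{Y_j},\qquad E_Y=v_Y+i\lambda\beta_Y.$$
The functions $c_j$, $\beta_Y$ and the coefficients of $v_Y$ are rational, and they vanish at $0$. The linear part of $v_Y$ at $0$ gives the action of $\s$ on the normal space to $\Omega$, so it is nilpotent. Therefore $E_Y\delta=0$.

Let $d_\Omega(\lambda)\geq1$ be the dimension of the space of distributions $U$ on $\Sigma$ that are supported at $0$ and satisfy $E_YU=0$ for all $Y\in\s$.

\begin{proposition}\label{descent}
The solutions supported on $\Omega$ are tempered. Restriction to $\Sigma$ identifies them with the distributions $U$ above.
\end{proposition}

\begin{proof}
The map $\Psi:H\times\Sigma\to X$, $\Psi(h,y)=hy$, is a submersion. For a distribution $T$ on $X$ put
$$T^\sharp(h,y)=\chi_\lambda(h)\,(\pi_\lambda(h)^{-1}T)(y).$$
This is the product of $\Psi^*T$ and the exponential of an imaginary polynomial. Let $R_Y$ denote the left invariant vector field on $H$ defined by $Y$. Then
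$$R_YT^\sharp(h,y)=-\chi_\lambda(h)(D_Y\pi_\lambda(h)^{-1}T)(y).$$
So $T$ is a solution near $hy$ if and only if $T^\sharp$ is independent of the first variable near $(h,y)$. The same formula shows that every $T^\sharp$ satisfies
\begin{equation}\label{vertical}
\Big(R_Y-\sum c_jR_{Y_j}+E_Y\Big)T^\sharp=0\qquad(Y\in\s).
\end{equation}
The vector fields in \eqref{vertical} span the tangent spaces to the fibers of $\Psi$. Hence any distribution satisfying \eqref{vertical} is locally of the form $T^\sharp$, and is locally determined by its restriction to a submanifold complementary to the fibers.

Let $T$ be a solution supported on $\Omega$. Then $T^\sharp=1\otimes U$ with $U$ supported at $0$, and \eqref{vertical} says that $E_YU=0$. If $U=0$, then $T$ vanishes on the neighborhood $H\Sigma$ of $\Omega$, so $T=0$.

Conversely, let $U$ be given. Put $h(t)=\exp(t_1Y_1)\cdots\exp(t_pY_p)$. The polynomial map $\Phi(t,y)=h(t)y$ is a diffeomorphism from a neighborhood of $\R^p\times\{0\}$ onto a neighborhood of $\Omega$. Define $T$, supported on $\Omega$, by requiring that $T^\sharp(h(t),y)=U(y)$ in this neighborhood. Both $T^\sharp$ and $1\otimes U$ satisfy \eqref{vertical}, so they coincide near each point $(h(t),0)$. Thus $T$ is a solution.

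The value of $T$ on a test function $\varphi$ is an integral over $t\in\R^p$ of finitely many derivatives of $\varphi$ at $h(t)x_0$, with coefficients of polynomial growth. Since $t\mapsto h(t)x_0$ is a closed algebraic embedding, $T$ is tempered.
\end{proof}

\section{Proof of Theorem {\bf A}}

\begin{theorem}\label{formula}
For all $\cO$, $f$ and $\lambda$ we have
$$m(\lambda)=\sum_{\Omega}d_\Omega(\lambda),$$
where $\Omega$ runs over the relevant $H$-orbits in $X$.
\end{theorem}

\begin{proof}
Distinct orbits are disjoint closed sets, so Proposition \ref{descent} shows that $m(\lambda)$ is at least the sum. If there are infinitely many relevant orbits, both sides are infinite. Otherwise, by Corollary \ref{supportcor}(1), every tempered solution is a sum of solutions supported on the individual relevant orbits.
\end{proof}

In particular, $(G,H)$ is a Gelfand pair if and only if, for $f=0$, every $\cO$ has at most one relevant orbit $\Omega$, and $d_\Omega(1)=1$ for this orbit.

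\subsection{Proof of part (1)}

The first three assertions follow from Theorem \ref{formula} and Lemma \ref{geometry}(1). Suppose that $\dim Z_\C\le n$. Near $x_0$ the set of relevant complex points coincides with the complex orbit of $x_0$. So Corollary \ref{supportcor}(2) bounds the order of the distributions $U$ in \S\ref{slice}, independently of $\lambda$. Hence $m$ is bounded.

\subsection{Proof of part (2)}

Put $\hbar=1/(i\lambda)$. Identify a polynomial $Q(\zeta_1,\dots,\zeta_r)$ with the distribution $Q(\hbar\partial_y)\delta$. Then
\begin{equation}\label{dictionary}
y_j\ \text{ acts as }\ -\hbar\,\partial_{\zeta_j},\qquad \partial_{y_j}\ \text{ acts as }\ \hbar^{-1}\zeta_j .
\end{equation}

\begin{lemma}\label{generic}
Suppose that $\Lambda_\Omega$ is a single $H$-orbit, and fix $N\ge0$. For all but finitely many $\hbar$, the only polynomials of degree at most $N$ killed by all the $E_Y$ are the constants. The exceptional values of $\hbar$ are algebraic over the field generated by the Taylor coefficients of the $v_Y$ and $\beta_Y$, for $Y$ in a basis of $\s$.
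\end{lemma}

\begin{proof}
Write $v_Y=\sum v_Y^j\partial_{y_j}$. By \eqref{dictionary},
$$E_Y=\hbar^{-1}\Big(\sum_jv_Y^j(-\hbar\partial_\zeta)\circ\zeta_j+\beta_Y(-\hbar\partial_\zeta)\Big).$$
Since $v_Y^j$ and $\beta_Y$ vanish at $0$, this operator preserves the polynomials of degree at most $N$, and its matrix is polynomial in $\hbar$. The linear part of $v_Y$ has trace zero. So the value of $E_Y$ at $\hbar=0$ is $-w_Y$, where
$$w_Y=\sum_l\frac{\partial}{\partial y_l}\Big(\langle\zeta,v_Y(y)\rangle+\beta_Y(y)\Big)\Big|_{y=0}\ \partial_{\zeta_l}.$$

We claim that the vector fields $w_Y$ span the tangent space at every point $\zeta$. There is a point $z=(x_0,\eta)\in Z$ such that $\eta$ restricts to $\zeta$ on $\Sigma$. The differentials $d\mu_{Y_1},\dots,d\mu_{Y_p}$ at $z$ are independent on the fiber $T^*_{x_0}X$. For $Y\in\s$, the differential $d\mu_Y$ vanishes on this fiber and on $T_z\Lambda_\Omega$. So it is a conormal vector to $\Omega$. Since $c_j(0)=0$ and $\mu_{Y_j}(z)=0$, its components along $\Sigma$ are the coefficients of $w_Y$ at $\zeta$. By Lemma \ref{geometry}(2) the total rank is $n=p+r$, and the claim follows.

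Thus at $\hbar=0$ the common kernel of the $E_Y$ consists of the constants. The constants lie in the kernel for every $\hbar$. Hence some minor of the system, of size one less than the number of unknowns, is a non-zero polynomial in $\hbar$. The exceptional values are among its roots.
\end{proof}

Now suppose that $Z$ consists of $c$ orbits. By Lemma \ref{geometry} there are exactly $c$ relevant orbits, and Lemma \ref{generic} applies to each of them. By Theorem \ref{formula}, $R$ is contained in the union of the exceptional sets over all $\Omega$ and $N$. So $R$ is countable. If $\dim Z_\C\le n$, then one value of $N$ suffices, by the proof of part (1), and $R$ is finite. Complex conjugation of solutions gives $R=-R$.

Finally, suppose that the data are defined over $k$. We may choose the polarization and the model over $k$. The relevant orbits are the connected components of a semialgebraic set defined over $k$. So each of them contains a point $x_0$ whose coordinates are algebraic over $k$. The construction in \S\ref{slice} can then be carried out over an algebraic extension of $k$, and Lemma \ref{generic} finishes the proof. \qed

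\section{Proof of Theorem {\bf B}}

Write $R=\{\pm\lambda_1,\dots,\pm\lambda_e\}$ and put $n=2e+1$. Define real numbers $q_2,\dots,q_n$ by
\begin{equation}\label{choice}
1+\sum_{k=2}^n(k-1)!\,q_k\,\hbar^{k-1}=\prod_{j=1}^e(1+\lambda_j^2\hbar^2).
\end{equation}
On $\R^n$ we use coordinates $y_1,\dots,y_n$, and we give $y_j$ the weight $j$. Put
$$q=\sum_{k=2}^nq_k\,y_1^{k-1}y_{n-k+1},\qquad \theta_a=\sum_{b=1}^{n-a}y_{a+b}\,\partial_{y_b}\quad(1\le a<n).$$
The polynomial $q$ has weight $n$ and no linear term. The vector fields $\theta_a$ commute with each other, preserve the degree, and raise the weight by $a$.

Let $\g$ be the Lie algebra of operators spanned by the $\partial_{y_j}$, the $\theta_a$ and the polynomials of degree at most $n+1$. It is nilpotent. By \S\ref{models}, its tautological action is a model of an orbit $\cO$ of dimension $2n$. Let $\mathcal Q$ be the span of the monomials of degree at most $n+1$ and of weight greater than $n$. Define
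$$A_a=\theta_a+y_a\quad(1\le a<n),\qquad A_n=y_n+q,\qquad \h=\Span(A_1,\dots,A_n)+\mathcal Q.$$
We have $[A_a,A_b]=0$ for $a,b<n$, because $\theta_a(y_b)=\theta_b(y_a)$. Also $[A_a,A_n]=\theta_a(q)\in\mathcal Q$ and $[\h,\mathcal Q]\subset\mathcal Q$. So $\h$ is a subalgebra. Take $f=0$.

The space $\mathcal Q$ contains every $y_j^{n+1}$, and every $\mu_Y$ vanishes on $y=0$. So both $Z$ and $Z_\C$ are given by the equation $y=0$. At $y=\eta=0$ we have $d\mu_{A_j}=dy_j$. By Lemma \ref{geometry}, each of $Z$ and $Z_\C$ is a single orbit.

We now find the solutions. They are supported at $0$, so we may write them as polynomials $Q(\zeta)$ and use \eqref{dictionary}. Give $\zeta_j$ the weight $j$. The space $\mathcal Q$ generates the ideal spanned by all monomials of weight greater than $n$. Hence $Q$ is killed by $\mathcal Q$ if and only if all its monomials have weight at most $n$. The remaining operators are
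$$D_{A_a}=-\Big(\partial_{\zeta_a}+\sum_{b=1}^{n-a}\zeta_b\,\partial_{\zeta_{a+b}}\Big)\quad(a<n),\qquad D_{A_n}=-\partial_{\zeta_n}+\hbar^{-1}q(-\hbar\partial_\zeta).$$

Introduce new polynomial coordinates $s_1,\dots,s_n$ by
$$\sum_js_jt^j\equiv\log\Big(1+\sum_j\zeta_jt^j\Big)\pmod{t^{n+1}}.$$
Then $s_j$ has weight $j$, and $D_{A_a}=-\partial/\partial s_a$ for $a<n$. Therefore a solution is a linear combination of $1$ and $s_n$. The constant $1$ is always a solution.

If $j_1+\dots+j_k=n$, differentiating the logarithm gives
$$\partial_{\zeta_{j_1}}\cdots\partial_{\zeta_{j_k}}s_n=(-1)^{k-1}(k-1)!.$$
Using \eqref{choice} and $\hbar^2=-\lambda^{-2}$, we obtain
$$D_{A_n}s_n=-1-\sum_{k=2}^n(k-1)!\,q_k\hbar^{k-1}=-\prod_{j=1}^e\Big(1-\frac{\lambda_j^2}{\lambda^2}\Big).$$
So $s_n$ is a solution exactly when $\lambda\in R$. \qed

\section{Proof of Theorem {\bf C}}

Let $F$ be $\R$ or $\C$, and let $\alpha\in\{0,1\}$. We define Lie algebras of first order operators in two variables $y,u$, as follows.

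\begin{itemize}
\item $\mathcal A_1=\Span_F(1,y,y^2,u,yu,u^2)$ and $\mathcal A_0=\mathcal A_1+Fy^3$.
\item $\g_\alpha=\Span_F(\partial_y,\partial_u,y\partial_u)+\mathcal A_\alpha$.
\item $\h_1=\Span_F(y\partial_u+u,\ u^2+y,\ yu,\ y^2)$.
\item $\h_0=\Span_F(y\partial_u+u,\ u^2,\ yu,\ y^2,\ y^3)$.
\end{itemize}

Each $\g_\alpha$ is nilpotent, $\mathcal A_\alpha$ is an abelian ideal, and $\h_\alpha$ is a subalgebra. The algebra $\g_1$ is the semidirect product of $\h_1$ and the Heisenberg ideal $\Span_F(1,y,u,\partial_y,\partial_u)$. The action of $\h_1$ on this ideal is faithful, since the center $Fy^2$ of $\h_1$ acts non-trivially. We will show that $\alpha=1$ gives part (1) of the theorem, and that $\alpha=0$, $F=\R$ gives part (2).

We drop the index $\alpha$ from the notation and take $f=0$, $\lambda=1$. By Theorem \textbf{A}, we need only consider orbits that contain some $\ell\in\h^\perp$. Put
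$$m_0=\ell(1),\qquad m_1=\ell(y),\qquad \nu=\ell(u).$$
Then $\ell(y^2)=\ell(yu)=0$, $\ell(u^2)=-\alpha m_1$ and $\ell(y\partial_u)=-\nu$. If $\alpha=0$, then also $\ell(y^3)=0$.

In the next three subsections, the statements on $Z$ hold over both fields, and the statements on solutions are for $F=\R$.

\subsection{The case $m_0=m_1=0$}

The powers of $y$ in $\mathcal A$ span an ideal $\mathfrak i$ of $\g$, and $\ell$ vanishes on it. The space $\mathfrak v=\mathfrak i+\Span_F(\partial_y,\partial_u,u)$ is an ideal with $[\mathfrak v,\mathfrak v]\subset\mathfrak i$ and $\g=\h+\mathfrak v$. The Vergne polarization of a flag of ideals through $\mathfrak v$ contains $\mathfrak v$. For this polarization $H$ is transitive on $X$. Hence $Z$ is a single orbit, and $m(1)=1$.

\subsection{The case $m_1\ne0$}

The group $G/\exp\mathcal A$ acts on $\mathcal A$ by the substitutions $(y,u)\mapsto(y+s,u+t+ry)$. For $\phi\in\mathcal A$ put
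$$a_\phi(s,t,r)=\ell\big(\phi(y+s,u+t+ry)\big).$$
With $\nu'=\nu+m_1r$, we have
\begin{gather*}
a_y=m_1+m_0s,\qquad a_u=\nu'+m_0t,\qquad a_{y^2}=s(2m_1+m_0s),\\
a_{yu}=s\nu'+t(m_1+m_0s),\qquad a_{u^2+\alpha y}=2t\nu'+m_0t^2+\alpha m_0s.
\end{gather*}
If $\alpha=0$, then also $a_{y^3}=s^2(3m_1+m_0s)$.

These formulas show that only the identity substitution fixes $\ell|_{\mathcal A}$. So $\mathcal A$ is a polarization. In the corresponding model $X=F^3$ has coordinates $(s,t,r)$, and $\phi\in\mathcal A$ acts by the function $a_\phi$.

At a relevant point, $a_\phi=0$ for all $\phi\in\h\cap\mathcal A$. Suppose that $s\ne0$ at such a point. Then $a_{y^2}=0$ gives $m_0s=-2m_1$. If $\alpha=0$, this contradicts $a_{y^3}=0$. If $\alpha=1$, then $a_{yu}=0$ gives $\nu'=-m_0t/2$, so $a_{u^2+y}=m_0s\ne0$, which is again a contradiction. Hence $s=0$, and then $a_{yu}=0$ gives $t=0$.

So the only relevant orbit is the line $\Omega=\{s=t=0\}$. The functions $a_{y^2}$ and $a_{yu}$ have independent differentials along $\Omega$. Together with $d\mu_{y\partial_u+u}$ they have rank $3$, so $Z$ is a single orbit. A distribution on the slice that is supported at $0$ and killed by these two functions is a multiple of $\delta$. Hence $m(1)=1$.

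\subsection{The case $m_1=0$, $m_0\ne0$}\label{resonant}

Let $\g$ act on $F^2$, with coordinates $(s,t)$, by
$$\partial_y\mapsto\partial_s,\qquad\partial_u\mapsto\partial_t,\qquad y\partial_u\mapsto s\partial_t-\nu,\qquad\phi\mapsto\ell\big(\phi(y+s,u+t)\big).$$
This is a homomorphism, because $\ell$ vanishes on $y$, $y^2$ and $yu$. By \S\ref{models} it is a model of the orbit of $\ell$. The generators of $\h$ act by
$$s\partial_t+m_0t,\qquad m_0t^2+2\nu t+\alpha m_0s,\qquad s(\nu+m_0t),\qquad m_0s^2,$$
and also by $m_0s^3$ if $\alpha=0$.

The only relevant point is the origin, so $Z=T_0^*F^2$. At a point $(0,\eta)$ the differentials $d\mu_Y$ are spanned by
$$\eta_t\,ds+m_0\,dt,\qquad \alpha m_0\,ds+2\nu\,dt,\qquad\nu\,ds.$$
Their rank is $2$ unless $\alpha=\nu=0$, and in that case it is $1$. Together with the previous cases, this shows that \emph{the orbit condition holds for $\alpha=1$ and fails for $\alpha=0$.}

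If $\nu\ne0$, the second and third generators are functions with independent differentials at the origin, so $m(1)=1$. Let $\nu=0$ and put $\kappa=im_0$. The equations become
\begin{equation}\label{system}
(s\partial_t+\kappa t)T=0,\qquad(t^2+\alpha s)T=0,\qquad st\,T=0,\qquad s^2T=0.
\end{equation}
By the last two equations,
$$T=\delta(s)T_0(t)+\epsilon\,\delta'(s)\delta(t)$$
for some distribution $T_0$ and some constant $\epsilon$. The first equation gives $\kappa\,tT_0=\epsilon\,\delta'(t)$, and the second gives $t^2T_0=\alpha\epsilon\,\delta(t)$. Since $t\delta'(t)=-\delta(t)$, we get
$$\epsilon\,(1+\alpha\kappa)=0.$$
As $\kappa$ is purely imaginary, $\epsilon=0$. Then $tT_0=0$, and $m(1)=1$.

We conclude that \emph{both real pairs are Gelfand pairs.} This proves part (2), and all of part (1) except its last sentence.

\subsection{The complex pair}

Let $F=\C$ and $\alpha=1$. Identify the complex dual of $\g$ with its real dual by taking real parts. This preserves the coadjoint orbits and $\h^\perp$. So the orbit condition holds for the underlying real groups.

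Take $m_0=2i$ and $m_1=\nu=0$ in the model of \S\ref{resonant}. The element $Y$ acts on distributions on $\C^2$ by $\xi_Y+\bar\xi_Y+i\operatorname{Re}a_Y$. Since $\h$ is a complex subspace, $T$ is $H$-invariant if and only if
$$\big(\xi_Y+\tfrac i2a_Y\big)T=0\quad\text{and}\quad\big(\bar\xi_Y+\tfrac i2\bar a_Y\big)T=0\qquad(Y\in\h).$$
The first group of equations is the holomorphic system \eqref{system} with $\kappa=-1$. Consider the two distributions
$$\delta\qquad\text{and}\qquad T=\big(\partial_s+\tfrac12\partial_t^2\big)\delta,$$
where the derivatives are holomorphic. Clearly $\delta$ is invariant. We have
$$(s\partial_t-t)T=-\partial_t\delta+\partial_t\delta=0,\qquad(t^2+s)T=\delta-\delta=0,\qquad st\,T=s^2T=0.$$
The operators in the second group commute with $\partial_s$ and $\partial_t$ and kill $\delta$, so they kill $T$. Thus there are two independent invariant distribution vectors, and the complex pair is not a Gelfand pair. \qed

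\begin{remark}
Over a non-archimedean local field of characteristic zero there are no transversal derivatives. The results of \cite[\S6]{BZ} then show that the multiplicity is the number of relevant orbits, so there are no resonances. The determination of the relevant orbits above is valid over any field of characteristic zero. Hence $\C$ is the only local field of characteristic zero over which the pair in Theorem \textbf{C}(1) is not a Gelfand pair.
\end{remark}

\end{document}
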